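\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\WE{\mathrm{WE}}
\def\NS{\mathrm{NS}}
\def\NE{\mathrm{NE}}
\def\SE{\mathrm{SE}}
\def\NW{\mathrm{NW}}
\def\SW{\mathrm{SW}}
\def\wgt{\mathrm{wgt}}
\def\eps{\varepsilon}
\def\A{\mathsf{A}}
\def\B{\mathsf{B}}
\def\HH{\mathcal{H}}

\begin{document}

\title{Tokuyama type factorisation for six families of half-turn symmetric alternating sign matrices, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and King factorised weighted sums of half-turn symmetric alternating sign matrices as a deformed Weyl denominator times a deformed orthogonal character. Their result covers two of the six families for which Brubaker and Schultz proved divisibility without determining the quotient. We evaluate all six, allowing two parameters in each column and skew boundary conditions. In the original setting the quotients are universal orthogonal and symplectic characters. Conversely, for generic arguments of the character, no other half-turn symmetric row weights give such a factorisation. In type $B$ an undeformed character can occur only if the entry $-1$ has weight zero. Away from the free-fermion point we replace the factorisation by a multiple integral.
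\end{abstract}

\section{Introduction}

A half-turn symmetric alternating sign matrix (HTSASM) is an alternating sign matrix (ASM) that is unchanged by rotation through $180^\circ$. Kuperberg~\cite{Kup} and Razumov and Stroganov~\cite{RS} counted these matrices using the six-vertex model. Earlier, Okada~\cite{Oka} and Simpson~\cite{Sim} had found that weighted sums over them deform Weyl's denominator formulae for the classical root systems.

The model for passing from denominators to characters is Tokuyama's identity~\cite{Tok}. Let $\mu$ be a partition and $\delta$ the staircase partition. Summing suitable weights over the ASMs whose column sums are prescribed by $\lambda=\mu+\delta$ gives
\begin{equation}
 \sum_A \wgt(A)=\prod_{i<j}(1+t\,x_ix_j^{-1})\ s_\mu(x),
\end{equation}
where $s_\mu$ is a Schur function. Following work of Tabony~\cite{Tab}, Brubaker and Schultz~\cite{BS} defined six half-turn analogues of this sum, with free-fermion weights depending on the row. In each case they wrote the sum for $\delta$ as a product and showed that it divides the sum for $\lambda$. They left the quotient undetermined, and this gap is recorded again in~\cite{ACE}. Hamel and King~\cite{HK} found the quotient for two of the families, $B$ and $B'$, and in~\cite{HKF} they conjectured factorisations for the $C$ and $D$ series. We know of no later evaluation of the other four families.

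We prove three things.
\begin{enumerate}
\item All six sums factorise explicitly (Theorem~\ref{main}). This remains true when each column carries two further parameters and the top boundary is also arbitrary; both extensions are new even for $B$ and $B'$. Corollaries~\ref{cor-char} and~\ref{cor-BS} identify the quotients for the weights of~\cite{BS} as universal characters.
\item The free-fermion hypothesis cannot be removed. For generic arguments of the character, the factorisation determines the half-turn symmetric row weights, and also the boundary weights, up to normalisation (Theorem~\ref{converse}). It was observed in~\cite{BS} that the quotient is a deformed character, unlike the one in the Casselman--Shalika formula. Corollary~\ref{nogo} shows that in type $B$ this is unavoidable.
\item For trigonometric weights of arbitrary anisotropy the sum for $\lambda$ is an explicit integral transform of the sum for $\delta$ (Theorem~\ref{integral}). In type $B$ this evaluates the half-turn wavefunction, which Motegi~\cite{Mot} noted to be difficult to reach by the Izergin--Korepin method.
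\end{enumerate}

Our vertex weights are a specialisation of those of Naprienko~\cite{Nap}, which are equivalent to those of~\cite{ABPW}. Both papers give determinantal formulae for rectangular regions. Column parameters appear in Tokuyama identities for type $A$ in~\cite{BMN}, and for non-nested U-turn boundaries in~\cite{FK}. The involution $u\mapsto-1/u$, on which our proof rests, already occurs in the determinant evaluated in~\cite{HK}. Our use of its eigenspaces is in the spirit of Rosengren and Schlosser~\cite{RoS}.

Section~\ref{s2} defines the six families, and Section~\ref{s3} gives their weights and states the main theorem. Section~\ref{s4} converts the sum over lattice paths into a determinant, and Section~\ref{s5} evaluates the contribution of the half-turn boundary. Section~\ref{s6} recalls the characters that we need. The main theorem is proved in Section~\ref{s7} and specialised in Section~\ref{s8}. Section~\ref{s9} contains the converse, and an Addendum treats arbitrary anisotropy.

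\section{Six families of half-turn symmetric ASMs}\label{s2}

Let $N=2n$ or $2n+1$, and write $\bar r=N+1-r$ and $I=\sqrt{-1}$. We record only the right half of a matrix. Our grid has rows $1,\dots,N$, numbered downwards, and \emph{full columns} $1,\dots,m$, numbered from the left. In types $C$, $C'$ and $D$ there is also a \emph{half column}, numbered $0$, which lies to the left of column $1$ and meets only rows $1,\dots,n$. Strict partitions are identified with their sets of parts.

\begin{Definition}\label{def-asm}
Choose a type from table~\eqref{types}, with $p\ge1$. Let $\lambda$ and $\nu$ be strict partitions with parts at most $m$ and $\ell(\lambda)=\ell(\nu)+p$. A $\lambda/\nu$-HTSASM is a filling of the grid by $0$, $1$ and $-1$ with the following properties.
\begin{enumerate}
\item In every row the partial sums from the right are $0$ or $1$.
\item In column $j$ the partial sums from the top, increased by $1$ if $j\in\nu$, are $0$ or $1$. For $j\ge1$ the last of these numbers is $1$ exactly when $j\in\lambda$.
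\item The row sums $\eps_r$ satisfy $\eps_i+\eps_{\bar\imath}=1$ for $1\le i\le n$.
\item The central condition in~\eqref{types} holds, where $\eps_0$ is the sum of the half column.
\end{enumerate}
\end{Definition}

\begin{equation}\label{types}
\begin{array}{|l|l|l|l|l|}
\hline
\text{Type}&N&\text{Central condition}&p&\text{Model in \cite{BS}}\\ \hline
B&2n&\text{none}&n&\mathfrak B\\
B'&2n+1&\eps_{n+1}=0&n&\mathfrak B_*\\
BC&2n+1&\eps_{n+1}=1&n+1&\mathfrak{BC}\\
C&2n+1&\eps_{n+1}=\eps_0&n&\mathfrak C\\
C'&2n&\eps_0=0&n&\mathfrak C_*\\
D&2n&\eps_0=1&n-1&\mathfrak D\\ \hline
\end{array}
\end{equation}

We put $\delta=(p,p-1,\dots,1)$ and omit $\nu$ when it is empty. For $\lambda=\delta$ and $m=p$, types $B$ and $C$ consist of all HTSASMs of orders $2n$ and $2n+1$ respectively. The diagrams of~\cite{BS} are ours turned through $180^\circ$. Their model $\mathfrak D^\lambda$ counts the half column as column $1$. After lowering the parts of $\lambda$ by one, it is of type $D$ if $1\in\lambda$ and of type $C'$ otherwise.

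Call the edge to the left of a cell \emph{occupied} if the partial row sum ending at that cell is $1$. Call the edge below a cell occupied if the number in condition~2 is $1$. The top edges of the columns in $\nu$ are also occupied. The occupied edges form paths that move right and down, and each cell is of one of six kinds, which we name by compass points as in~\cite{HK}:
\begin{equation}\label{cells}
\begin{array}{|l|r|l|l|}
\hline
\text{Kind}&\text{Entry}&\text{Occupied edges}&\text{Weight at }(r,j)\\ \hline
\WE&1&\text{left, bottom}&1+a_jb_j\\
\NS&-1&\text{top, right}&1+z_rz_{\bar r}\\
\NE&0&\text{top, bottom}&z_{\bar r}-b_j\\
\SW&0&\text{left, right}&z_r-a_j\\
\SE&0&\text{none}&1+b_jz_r\\
\NW&0&\text{all four}&1+a_jz_{\bar r}\\ \hline
\end{array}
\end{equation}

\section{Weighted $\lambda/\nu$-HTSASMs}\label{s3}

Take independent parameters $z=(z_1,\dots,z_N)$, $a=(a_0,\dots,a_m)$ and $b=(b_1,\dots,b_m)$, and set $b_0=a_0$. We use the name of a kind of cell also for its weight. The weights in~\eqref{cells} satisfy the free-fermion condition
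\begin{equation}\label{ff}
 \WE\cdot\NS=\SE\cdot\NW+\NE\cdot\SW .
\end{equation}

\begin{Definition}\label{def-wgt}
Let $\kappa=I$ in types $B$ and $C$, and $\kappa=1$ otherwise. The weight of a $\lambda/\nu$-HTSASM is $\kappa^{\eps_1+\dots+\eps_n}$ times the product of the weights of its cells. In type $C$ there is also a corner factor, equal to $1-Ia_0$ if $\eps_0=0$ and to $1-Iz_{n+1}$ if $\eps_0=1$. The sum of the weights of all $\lambda/\nu$-HTSASMs of the given type is denoted by $Z_{\lambda/\nu}$.
\end{Definition}

For example, take type $C$ with $n=m=1$, $\lambda=(1)$ and $a=b=0$. The three HTSASMs of order $3$ give
\[
 Z_{(1)}=1+Iz_1^2z_2+Iz_1(1-Iz_2)=(1+Iz_1)(1+z_1z_2).
\]

Let $\mathcal P_t$ be the set of partitions of the form $(\alpha+t\,|\,\alpha)$ in Frobenius notation. The result that we extend reads as follows.

\begin{Theorem}[Hamel and King~\cite{HK}]\label{HKthm}
In type $B'$, with $a=b=0$ and $\ell(\mu)\le n$,
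\[
 Z_{\mu+\delta}=\prod_{r<s,\ r+s\le N}(1+z_rz_s)\ \sum_{\pi\in\mathcal P_1}s_{\mu/\pi}(z).
\]
The formula for type $B$ is obtained by setting the central parameter equal to $I$.
\end{Theorem}

To each type we attach a monic polynomial $\theta(u)$ of degree $N+1-2p$ and a factor $K$. In the table, products run over $1\le i\le n$.
\begin{equation}\label{theta}
\begin{array}{|l|l|l|}
\hline
\text{Type}&\theta(u)&K\\ \hline
B&u+I&\prod(1+Iz_i)\\
B'&u^2+1&1\\
BC&1&\prod(1+z_i^2)\\
C&(u-a_0)(u+I)&(1-Ia_0)\prod(1+Iz_i)\\
C'&u-a_0&\prod(1+z_i^2)\\
D&(u-a_0)(u^2+1)&1+a_0^2\\ \hline
\end{array}
\end{equation}
Put $\tilde\theta(q)=q^{N+1-2p}\theta(1/q)$, and define the deformed denominator
\begin{equation}\label{Delta}
 \Delta=K\prod_{r<s,\ r+s\le N}(1+z_rz_s).
\end{equation}
We also need the functions
\begin{gather*}
 G(u)=\prod_{r=1}^N(u-z_r),\qquad G^+(u)=\prod_{r=1}^N(1+z_ru),\qquad e_k(u)=u^{p-k}(u^2-1)^{k-1},\\
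 g_j(u)=\frac{1+a_jb_j}{1+b_ju}\prod_{l=1}^{j-1}\frac{u-a_l}{1+b_lu},\qquad
 \psi_j(u)=\frac1{u-a_j}\prod_{l=1}^{j-1}\frac{1+b_lu}{u-a_l}.
\end{gather*}
When all parameters have modulus less than $1$, set
\[
 \langle F,g\rangle=\frac1{2\pi I}\oint_{|u|=1}\frac{F(u)g(u)}{G(u)}\,du .
\]
For the functions used below this is rational in the parameters, which defines it in general.

\begin{Theorem}\label{main}
For each of the six types and all $\lambda$ and $\nu$,
\begin{equation}\label{fact}
 Z_{\lambda/\nu}=\Delta\cdot\chi_{\lambda/\nu},\qquad
 \chi_{\lambda/\nu}=\prod_{r=1}^N\prod_{j=1}^m(1+b_jz_r)\ \det_{1\le k,l\le\ell(\lambda)}\langle F_k,g_{\lambda_l}\rangle ,
\end{equation}
where $(F_1,F_2,\dots)=(\psi_{\nu_1}G^+,\dots,\psi_{\nu_{\ell(\nu)}}G^+,\ \theta e_1,\dots,\theta e_p)$. The quotient $\chi_{\lambda/\nu}$ is a polynomial in all the parameters and is symmetric in $z_1,\dots,z_N$. For $m=p$,
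\begin{equation}\label{chidelta}
 \chi_\delta=\prod_{j=1}^p\tilde\theta(-b_j)\prod_{1\le l\le j\le p}(1+a_lb_j)\prod_{1\le l<j\le p}(1+b_lb_j).
\end{equation}
\end{Theorem}

In particular, if $b_1=\dots=b_m=0$ then $Z_\delta=\Delta$ and $Z_{\lambda/\nu}=Z_\delta\,\chi_{\lambda/\nu}$ for arbitrary $a$. In the proof we may take the parameters to be generic and of modulus less than $1$.

\section{Lattice path result}\label{s4}

We use the Lindstr\"om--Gessel--Viennot argument in its exterior algebra form, labelling each edge by a rational function of $u$. For $0\le r\le N$ and $0\le j\le m$ put
\[
 f_{rj}=\prod_{s>r}\frac{1+z_{\bar s}u}{u-z_s}\ \prod_{l=1}^j\frac{1+b_lu}{u-a_l},\qquad
 f_{r,-1}=f_{r0}\,\frac{u-a_0}{1+a_0u}.
\]
Give the edges of the cell $(r,j)$ the labels
\[
 \phi_{\rm left}=\frac{f_{r,j-1}}{u-z_r},\quad \phi_{\rm right}=\frac{f_{rj}}{u-z_r},\quad
 \phi_{\rm top}=\frac{f_{r-1,j-1}}{u-a_j},\quad \phi_{\rm bottom}=\frac{f_{r,j-1}}{u-a_j}.
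\]
Neighbouring cells agree on their common edge. Up to a common factor the four labels are $u-a_j$, $1+b_ju$, $1+z_{\bar r}u$ and $u-z_r$. Comparing these linear polynomials gives the first two of the relations
\begin{equation}\label{local}
\begin{aligned}
 \SE\cdot\phi_{\rm left}&=\SW\cdot\phi_{\rm right}+\WE\cdot\phi_{\rm bottom},\\
 \SE\cdot\phi_{\rm top}&=\NS\cdot\phi_{\rm right}+\NE\cdot\phi_{\rm bottom},\\
 \SE\cdot\phi_{\rm top}\wedge\phi_{\rm left}&=\NW\cdot\phi_{\rm right}\wedge\phi_{\rm bottom}.
\end{aligned}
\end{equation}
The third follows from these and~\eqref{ff}. Exterior products are taken over $\mathbb C$.

A \emph{cut} is the sequence of edges met along a staircase running from north-east to south-west. Moving a cut past one cell replaces the consecutive edges (top, left) by (right, bottom). The \emph{wedge} of a configuration on a cut is the exterior product, in order, of the labels of the occupied edges. Applying~\eqref{local} one cell at a time proves the following.

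\begin{Lemma}\label{sweep}
Consider the cells between two cuts, and fix the occupied edges on the first cut, with wedge $\varphi$. Then
\[
 \Big(\prod_{\rm cells}\SE\Big)\,\varphi=\sum\wgt\cdot\varphi',
\]
where the sum is over all configurations of these cells, $\wgt$ is the product of the cell weights, and $\varphi'$ is the wedge on the second cut.
\end{Lemma}

The edge entering column $1$ in row $r$ has label $P_r/G$, where
\begin{equation}\label{P}
 P_r(u)=\prod_{s<r}(u-z_s)\prod_{s<\bar r}(1+z_su)
\end{equation}
has degree $N-1$.

\begin{Lemma}\label{det}
Suppose that paths enter column $1$ from the left in rows $s_1<\dots<s_p$. The total weight of the configurations of the full columns with boundary $\lambda/\nu$ is the expression for $\chi_{\lambda/\nu}$ in~\eqref{fact}, with $\theta e_1,\dots,\theta e_p$ replaced by $P_{s_1},\dots,P_{s_p}$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{sweep} to the rectangle of full columns. Column $j$ has top label $\psi_jG^+/G$ and bottom label $\psi_j$. Consider the linear forms $\phi\mapsto\frac1{2\pi I}\oint\phi\,g_j\,du$.

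If $i<j$ then $\psi_ig_j$ has no pole inside the unit circle. If $i>j$ it has no pole outside and is $O(u^{-2})$ at infinity. If $i=j$ its integral is $1$. For a label $\phi$ on the right boundary, $\phi g_j$ again has no pole outside the circle and is $O(u^{-2})$. So these forms are dual to the bottom labels and annihilate the right labels. Applying the exterior product of the forms indexed by $\lambda_1,\lambda_2,\dots$ therefore selects exactly the required configurations.
\end{proof}

\section{Determinantal evaluation of the boundary}\label{s5}

For a set $S=\{s_1<\dots<s_p\}$ of rows, let $\Omega(S)$ be the total weight of everything to the left of column $1$, given that paths enter column $1$ in the rows $S$. It includes the power of $\kappa$, the half column and the corner factor. Put
\[
 \omega=\sum_S\Omega(S)\,P_{s_1}\wedge\dots\wedge P_{s_p}.
\]

Let $V_d$ be the space of polynomials of degree at most $d$, and for $P\in V_d$ put $P^*(u)=u^dP(-1/u)$. This operation is multiplicative when the values of $d$ are added, and $P^{**}=(-1)^dP$. Hence $P^*+\eta P$ lies in the $\eta$-eigenspace whenever $\eta^2=(-1)^d$. Since $(u-z)^*=-(1+zu)$ and $(1+zu)^*=u-z$, we have
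\begin{equation}\label{Pstar}
 P_r^*=(-1)^{r-1}P_{\bar r}\qquad\text{in }V_{N-1}.
\end{equation}
Let $E_k$ be the span of the polynomials $u^{k-l}(u^2-1)^{l-1}$ with $1\le l\le k$. Thus $e_1,\dots,e_p$ is a basis of $E_p$.

\begin{Lemma}\label{eig}
The eigenspaces of $*$ on $V_{2k}$ are $E_{k+1}$ and $(u^2+1)E_k$, with eigenvalues $(-1)^k$ and $(-1)^{k-1}$. Those on $V_{2k-1}$ are $(u\pm I)E_k$, with eigenvalues $\pm(-1)^{k-1}I$. In an eigenspace $\vartheta E_k$, the multiples of $1+a_0u$ form the hyperplane $(1+a_0u)(u-a_0)\vartheta E_{k-1}$.
\end{Lemma}

\begin{proof}
In $V_2$ the polynomials $u$, $u^2-1$ and $u^2+1$ have eigenvalues $-1$, $-1$ and $1$. In $V_1$ the polynomial $u\pm I$ has eigenvalue $\pm I$. So the spaces listed consist of eigenvectors, and their dimensions add up to that of the whole space. For the last assertion, note that $(1+a_0u)(u-a_0)\in E_2$, while $\vartheta u^{k-1}$ is not a multiple of $1+a_0u$.
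\end{proof}

\begin{Theorem}\label{boundary}
For each of the six types, $\ \omega=\Delta\cdot\theta e_1\wedge\dots\wedge\theta e_p$.
\end{Theorem}

\begin{proof}
We first show that $\omega$ lies in the one-dimensional space $\bigwedge^p(\theta E_p)$, and then find the constant.

Let $\eps=1$ in type $BC$ and $\eps=0$ otherwise. For any vectors $Q_r$ and any scalar $k$,
\begin{multline}\label{nest}
 \sum_{J\subseteq\{1,\dots,n\}}k^{|J|}\bigwedge_{i\in J}Q_i\wedge[Q_{n+1}]\wedge\bigwedge_{i\notin J}Q_{\bar\imath}\\
 =\bigwedge_{i=1}^n\big(kQ_i+(-1)^{n-i+\eps}Q_{\bar\imath}\big)\wedge[Q_{n+1}].
\end{multline}
Here the factors on the left are in order of increasing row number, and the bracketed factor is present only if $\eps=1$. The identity holds because $n-i+\eps$ factors lie between the positions of $Q_i$ and $Q_{\bar\imath}$. We write $R=\prod_{s\le n}(u-z_s)(1+z_su)$. This lies in $E_{n+1}$, and it equals $P_{n+1}$ when $N$ is odd.

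\medskip\noindent\emph{Types $B$, $B'$ and $BC$.}
Here $\omega$ is~\eqref{nest} with $Q_r=P_r$ and $k=\kappa$. By~\eqref{Pstar} its $i$th factor is $\pm(P_i^*+\eta P_i)$, with $\eta=(-1)^{n+\eps-1}\kappa$. By Lemma~\ref{eig} the $\eta$-eigenspace of $V_{N-1}$ is $\theta E_p$ in each of the three cases. In type $BC$ it also contains the extra factor $R$.

\medskip\noindent\emph{Types $C$, $C'$ and $D$.}
Multiply all edge labels by $(1+a_0u)G$. The edge entering column $1$ in row $r$ now has label $(1+a_0u)P_r$, which lies in the hyperplane $V'=(1+a_0u)V_{N-1}$ of $V_N$. The leftmost edges of rows $i$ and $\bar\imath$ have labels
\[
 Q_i=(u-a_0)P_i,\qquad Q_{\bar\imath}=(1+a_0u)P_{\bar\imath}=(-1)^iQ_i^*\qquad(1\le i\le n).
\]
The bottom edge of the half column has label $T=R$ if $N=2n$, and $T=(1+z_{n+1}u)R$ if $N=2n+1$. In both cases $T\notin V'$.

Let $\omega_k$ denote~\eqref{nest} for these $Q_r$. If $k^2=(-1)^N$, its factors lie in the eigenspace $W_k\subset V_N$ with eigenvalue $(-1)^nk$. Put $h=\prod_{i\le n}(1+a_0z_i)$. By Lemma~\ref{sweep}, $h\,\omega_k$ is a sum, over $J$ and over configurations of the half column, of terms
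\begin{equation}\label{half}
 k^{|J|}\,\wgt\cdot(\text{upper labels})\wedge[T]\wedge(\text{lower labels}).
\end{equation}
The upper and lower labels belong to the occupied edges entering column $1$, and $T$ is present when $\eps_0=1$. Let $\hat\omega$ be $\omega$ with each $P_r$ multiplied by $1+a_0u$.

In type $C'$ take $k=1$, so that $W_k=E_{n+1}$. Project $V_N$ onto $V'$ along $T$. This removes the terms with $\eps_0=1$, so it sends $h\,\omega_1$ to $\hat\omega$. Since $T\in W_k$, the projection maps $W_k$ into $W_k\cap V'$.

In type $C$ take $k=I$, so that $W_k=(u+I)E_{n+1}$. Project onto $V'$ along
\[
 (1-Ia_0)\,T-(1-Iz_{n+1})(1+a_0u)P_{n+1}=(z_{n+1}-a_0)(u+I)R .
\]
This replaces $T$ in~\eqref{half} by the label of the central row, multiplied by the ratio of the two corner factors. So it sends $(1-Ia_0)h\,\omega_I$ to $\hat\omega$. The vector along which we project lies in $W_k$, so $W_k$ is again mapped into $W_k\cap V'$.

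In type $D$ take $k=-1$, so that $W_k=(u^2+1)E_n$. Contract with the linear form that vanishes on $V'$ and equals $1$ on $T$. Only the terms with $\eps_0=1$ survive. In each of them $T$ is preceded by $|J|-1$ labels, so the contraction sends $h\,\omega_{-1}$ to $-\hat\omega$. It also maps $\bigwedge^nW_k$ into $\bigwedge^{n-1}(W_k\cap V')$.

In all three cases $\hat\omega\in\bigwedge^p(W_k\cap V')$, and $W_k\cap V'=(1+a_0u)\theta E_p$ by Lemma~\ref{eig}.

\medskip\noindent\emph{The constant.}
Write $\omega=c\cdot\theta e_1\wedge\dots\wedge\theta e_p$, and apply the exterior product of the evaluations at $z_1,\dots,z_p$. Since $P_r(z_i)=0$ for $i<r$, only $S_0=\{1,\dots,p\}$ contributes, and its determinant is triangular. Vandermonde's formula in the variables $z_i-z_i^{-1}$ gives
\begin{equation}\label{vdm}
 \det\big(e_k(z_i)\big)=\prod_{1\le i<j\le p}(z_j-z_i)(1+z_iz_j).
\end{equation}
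Dividing $\Omega(S_0)\prod_{i\le p}P_i(z_i)$ by $\det(\theta(z_i)e_k(z_i))$ we find
\[
 c=\Omega(S_0)\prod_{i=1}^p\Big(\theta(z_i)^{-1}\prod_{i\le s<\bar\imath}(1+z_iz_s)\Big).
\]
A single configuration contributes to $\Omega(S_0)$. It has $\eps_1=\dots=\eps_n=1$, and every cell of the half column is $\SW$, except for a final $\WE$ in type $D$. Thus $\Omega(S_0)=\kappa^n$ in types $B$, $B'$ and $BC$. In types $C$, $C'$ and $D$ it is $\prod_{i\le p}(z_i-a_0)$ times $I^n(1-Ia_0)$, $1$ and $1+a_0^2$ respectively. Using $I(1+z^2)/(z+I)=1+Iz$, we obtain $c=\Delta$ in every case.
\end{proof}

\section{Schur functions and universal characters}\label{s6}

For $a_0=0$ the polynomial $\tilde\theta(q)$ is $1$, $1+q^2$ or $1+Iq$. Define $\Phi^\mu(z)$ by
\begin{equation}\label{Phi}
 \prod_{i<j}(1+q_iq_j)\prod_i\frac{\tilde\theta(q_i)}{\prod_r(1-z_rq_i)}=\sum_\mu\Phi^\mu(z)\,s_\mu(q).
\end{equation}
It does not depend on the number of variables $q_i$, provided there are at least $\ell(\mu)$ of them. Littlewood's identities~\cite[I.5, Example~9]{Mac}, with variables $-Iq_i$, state that
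\[
 \prod_{i<j}(1+q_iq_j)\prod_i\tilde\theta(q_i)=
 \sum_{\pi\in\mathcal P_{-1}}s_\pi(q),\quad \sum_{\pi\in\mathcal P_1}s_\pi(q),\quad \sum_{\pi\in\mathcal P_0}I^{{\rm rk}\,\pi}s_\pi(q)
\]
in the three cases. Here ${\rm rk}\,\pi$ is the Frobenius rank. The universal characters~\cite{KT} are
\[
 sp_\mu=\sum_{\pi\in\mathcal P_{-1}}(-1)^{|\pi|/2}s_{\mu/\pi},\qquad
 o_\mu=\sum_{\pi\in\mathcal P_1}(-1)^{|\pi|/2}s_{\mu/\pi}.
\]
Cauchy's identity now gives the following table, in which $x=(x_1,\dots,x_N)$.
\begin{equation}\label{chars}
\begin{array}{|l|l|l|}
\hline
\text{Types}&\Phi^\mu(z)&I^{-|\mu|}\Phi^\mu(Ix)\\ \hline
C',\ BC&\sum_{\pi\in\mathcal P_{-1}}s_{\mu/\pi}(z)&sp_\mu(x)\\
B',\ D&\sum_{\pi\in\mathcal P_{1}}s_{\mu/\pi}(z)&o_\mu(x)\\
B,\ C&\sum_{\pi\in\mathcal P_{0}}I^{{\rm rk}\,\pi}s_{\mu/\pi}(z)&o_\mu(x,1)\\ \hline
\end{array}
\end{equation}
For the last entry, replace $q_i$ by $q_i/I$ in~\eqref{Phi} and use $1+q=(1-q^2)/(1-q)$.

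Suppose that $N=2n$ and $x_{\bar\imath}=x_i^{-1}$. In types $B$, $C'$ and $D$ the last column is then an irreducible character of $SO(2n+1)$, $Sp(2n)$ and $SO(2n)$ respectively, and $\Delta$ at $z=Ix$ is the corresponding Weyl denominator.

\section{Tokuyama type factorisation}\label{s7}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiply the determinant of Lemma~\ref{det} by $\Omega(S)$ and sum over $S$. The determinant is multilinear and alternating in $P_{s_1},\dots,P_{s_p}$, so the sum depends only on $\omega$. Theorem~\ref{boundary} then gives~\eqref{fact}.

The formula for $\chi_{\lambda/\nu}$ shows that it is symmetric in $z$ and polynomial in $a_0$. Its reduced denominator divides $\Delta$, which does not involve $z_N$. By symmetry this denominator involves no $z_r$. The remaining factors of $\Delta$ depend on $a_0$ alone, so $\chi_{\lambda/\nu}$ is a polynomial.

The substitution $u=1/q$ gives
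\begin{equation}\label{qform}
 \langle\theta e_k,g_j\rangle=\frac1{2\pi I}\oint_{|q|=1}
 \frac{\tilde\theta(q)\,\tilde e_k(q)}{\prod_r(1-z_rq)}\ \frac{1+a_jb_j}{q+b_j}\prod_{l=1}^{j-1}\frac{1-a_lq}{q+b_l}\,dq,
\end{equation}
where $\tilde e_k=(-1)^{k-1}e_k$. By~\eqref{vdm},
\begin{equation}\label{vdm2}
 \det\big(\tilde e_k(q_i)\big)=\prod_{1\le i<j\le p}(q_i-q_j)(1+q_iq_j).
\end{equation}
The poles of~\eqref{qform} inside the circle are $-b_1,\dots,-b_j$. For $\lambda=\delta$ the matrix in~\eqref{fact} is therefore a product of two matrices. The first is the matrix of values of $\tilde\theta(q)\tilde e_k(q)/\prod_r(1-z_rq)$ at $q=-b_p,\dots,-b_1$. The second is triangular, with diagonal entries
\[
 (1+a_jb_j)\prod_{l=1}^{j-1}\frac{1+a_lb_j}{b_l-b_j}.
\]
Applying~\eqref{vdm2} with $q_i=-b_{p+1-i}$ gives~\eqref{chidelta}.
\end{proof}

\section{Corollaries}\label{s8}

\begin{Corollary}\label{cor-char}
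Let $a=b=0$ and $\ell(\mu)\le p$. In each of the six types,
\[
 Z_\delta=\Delta\qquad\text{and}\qquad Z_{\mu+\delta}=Z_\delta\ \Phi^\mu(z),
\]
with $\Phi^\mu$ given by~\eqref{chars}.
\end{Corollary}

\begin{proof}
The integral~\eqref{qform} now extracts the coefficient of $q^{j-1}$. By~\eqref{vdm2}, $\chi_{\mu+\delta}$ is the coefficient of $\prod_iq_i^{\mu_i+p-i}$ in the product of $\prod_{i<j}(q_i-q_j)$ with the left side of~\eqref{Phi}. That coefficient is $\Phi^\mu(z)$.
\end{proof}

Types $B'$ and $B$ recover Theorem~\ref{HKthm}. The vertex weights of Brubaker and Schultz are, in row $r$,
\begin{equation}\label{BSw}
\begin{gathered}
 \SE=\xi_r,\qquad \SW=\zeta_r,\qquad \NW=\xi_{\bar r},\qquad \NE=\zeta_{\bar r},\\
 \WE=1,\qquad \NS=\xi_r\xi_{\bar r}+\zeta_r\zeta_{\bar r}.
\end{gathered}
\end{equation}
In their notation $(\xi_i,\zeta_i,\xi_{\bar\imath},\zeta_{\bar\imath})=(a_2^{(i)},b_1^{(i)},a_1^{(i)},b_2^{(i)})$.

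\begin{Corollary}\label{cor-BS}
Use the weights~\eqref{BSw}, the power of $\kappa$ from Definition~\ref{def-wgt}, and in type $C$ the corner factor $(\xi_{n+1}-I\zeta_{n+1})^{\eps_0}$. Take $m=\lambda_1$ in each sum $Z_\lambda$. Then in each of the six types
\[
 Z_{\mu+\delta}=Z_\delta\cdot(\xi_1\cdots\xi_N)^{\mu_1}\,\Phi^\mu(\zeta_1/\xi_1,\dots,\zeta_N/\xi_N).
\]
\end{Corollary}

\begin{proof}
The cell weights of a matrix have a total degree in $(\xi_r,\zeta_r)$. It is the number of empty edges just below row $r$ plus the number of occupied edges just above row $\bar r$. The numbers of occupied edges at these two levels differ by the net number of paths entering between them. Conditions 3 and 4 of Definition~\ref{def-asm} fix this number, except for the central row in type $C$, where the corner factor compensates. Hence $Z_\lambda$ is homogeneous in $(\xi_r,\zeta_r)$, of degree $m$ plus a constant independent of $\lambda$. The case $\xi_1=\dots=\xi_N=1$ is Corollary~\ref{cor-char}.
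\end{proof}

This gives factorisations for the $C$ and $D$ series, as sought in~\cite{HKF}, for all the weights~\eqref{BSw}. We do not translate them into the individual normalisations of that paper.

\section{The converse}\label{s9}

We now ask which weights admit such a factorisation. For rectangular models Hardt~\cite{Har} characterised the free-fermion condition by the existence of a Hamiltonian. Here the hypothesis is the factorisation itself.

Let $\nu=\emptyset$. Give the cells of the full columns arbitrary complex weights that depend only on the row and are non-zero, except possibly for $\NS$. We assume half-turn symmetry:
\[
 \SE_r=\NW_{\bar r},\qquad \SW_r=\NE_{\bar r},\qquad \WE_r=\WE_{\bar r},\qquad \NS_r=\NS_{\bar r}.
\]
The boundary weights $\Omega(S)$, for $|S|=p$, are arbitrary numbers.

In the full columns of row $r$, the number $\#\WE-\#\NS$ is $1$ or $0$ according as $r\in S$ or not. Also $\#\NE+\#\NW+\#\NS$ is the number of elements of $S$ less than $r$. So we may remove the factor $\prod_r\SE_r^m$, multiply $\Omega(S)$ by a factor of the form $\prod_{r\in S}k_r$, and assume that
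\begin{equation}\label{norm}
 \SE=\NW=\WE=1,\qquad \SW=z_r\ne0,\qquad \NE=z_{\bar r},\qquad \NS=c_r=c_{\bar r}.
\end{equation}
Condition~\eqref{ff} then says that $d_r=1+z_rz_{\bar r}-c_r$ vanishes.

Given $w\in\mathbb C^N$, call $r\neq s$ \emph{partners} if $w_rw_s=-1$. Call $w$ \emph{regular} if its entries are distinct and different from $0$ and $\pm I$, and the products $w_rw_s$, over pairs $r<s$ that are not partners, are distinct. A generic $w$ is regular. So is a generic $w$ subject to $N=2n$ and $w_iw_{\bar\imath}=-1$.

\begin{Lemma}\label{rigid}
Let $N\ge4$ and $p\ge2$, let $w$ be regular, and let $\tau\ne0$. Suppose that $Z_\delta\ne0$ and $Z_{\mu+\delta}=Z_\delta\,\tau^{|\mu|}\Phi^\mu(w)$ whenever $\ell(\mu)\le2$. Then
\begin{enumerate}
\item[(i)] $z$ is a rearrangement of $\tau w$;
\item[(ii)] $d_r=0$ for all $r$;
\item[(iii)] $1+z_rz_s\ne0$ whenever $r+s\le N$.
\end{enumerate}
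\end{Lemma}

\begin{proof}
Let $\HH_k$ be the vector space with the $k$-element sets of rows as a basis, so that $\Omega\in\HH_p$ and $\HH_0=\mathbb C$. A column with an empty top edge defines an operator $\A:\HH_k\to\HH_k$ if its bottom edge is empty, and $\B:\HH_k\to\HH_{k-1}$ if it is occupied. Paths only move down, so $\A$ is triangular, with diagonal entries $\prod_{r\in S}z_r$.

\medskip\noindent\emph{Step 1: the spectrum.}
Put $\xi=\B^{p-2}\Omega\in\HH_2$, and take $\mu=(i-2,j-1)$ with $i>j\ge1$. By~\eqref{Phi}, $\Phi^\mu(w)$ is the coefficient of $q_1^{i-1}q_2^{j-1}$ in
\[
 \frac{(q_1-q_2)(1+q_1q_2)\,\tilde\theta(q_1)\tilde\theta(q_2)}{\prod_r(1-w_rq_1)(1-w_rq_2)}.
\]
The numerator has degree at most $N+3-2p<N$ in each variable. Partial fractions therefore give
\begin{equation}\label{expo}
 \B\A^{i-j-1}\B\A^{j-1}\xi=\sum_{r,s}M_{rs}(\tau w_r)^i(\tau w_s)^j,
\end{equation}
where $M_{rs}=m_rm_s(w_s-w_r)(1+w_rw_s)$ for certain constants $m_r\ne0$.

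Each index has at most one partner. So for each $r$ there is a $j$ such that $(\tau w_r)^i$ occurs in~\eqref{expo} with a non-zero coefficient. The $N$ distinct numbers $\tau w_r$ are thus the eigenvalues of $\A$ on $\HH_1$, and $\B$ vanishes on no eigenvector in $\HH_1$. This proves (i). Relabel $w$ so that $z=\tau w$.

\medskip\noindent\emph{Step 2: a linear form on $\HH_2$.}
Both sides of~\eqref{expo} are linear combinations of the $z_r^i$, so the equality extends to $i=j$. The right side is then zero. Hence the form $L=\B\A^{-1}\B$ vanishes on $\A^k\xi$ for all $k\ge0$.

Let $r<s$ not be partners. The eigenvalue $z_rz_s$ of $\A$ on $\HH_2$ is simple. Setting $i=j+1$ in~\eqref{expo}, we see that $(z_rz_s)^j$ occurs with coefficient $M_{rs}(z_r-z_s)\ne0$. So $\xi$ has a non-zero component along the corresponding eigenvector. This component is a polynomial in $\A$ applied to $\xi$, and therefore $L$ vanishes on that eigenvector.

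We now compute $L$. Put $\rho(r,s)=\prod_{r<k<s}z_{\bar k}$ and $\rho_r=\rho(r,N+1)$. Listing the configurations of one column gives $\B|r\rangle=\rho_r$ and, for $r<s$,
\begin{align*}
 \A|r\rangle&=z_r|r\rangle+\sum_{k>r}\rho(r,k)c_k|k\rangle,\\
 \rho_s^{-1}\B|r,s\rangle&=z_r|r\rangle+\sum_{r<k<s}\rho(r,k)c_k|k\rangle+\rho(r,s)|s\rangle\\
 &=\A|r\rangle-\rho(r,s)z_{\bar s}\,\A|s\rangle+\rho(r,s)d_s|s\rangle .
\end{align*}
Write $\beta_s=\B\A^{-1}|s\rangle$. Since $\rho_r=\rho(r,s)z_{\bar s}\rho_s$, the last line gives
\begin{equation}\label{L}
 L|r,s\rangle=\rho_s\,\rho(r,s)\,d_s\beta_s .
\end{equation}
Comparing the two expressions for $\B|s-1,s\rangle$ gives $z_{s-1}\beta_{s-1}=(d_s-1)\beta_s$. Also $\beta_N=1/z_N$.

\medskip\noindent\emph{Step 3: the free-fermion condition.}
Fix $r$, and let $y=\sum_{k\ge r}y_k|k\rangle$, with $y_r=1$, be the eigenvector of $\A$ for $z_r$. Put $\sigma_k=\sum_{r\le l<k}\rho(l,k)y_l$. For $k>r$ the eigenvector equation reads $(z_r-z_k)y_k=c_k\sigma_k$. Hence
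\begin{equation}\label{sigma}
 \sigma_{k+1}=\Big(z_{\bar k}+\frac{c_k}{z_r-z_k}\Big)\sigma_k .
\end{equation}
By Step 1, $\sigma_{N+1}=\B y\ne0$. So $\sigma_k\ne0$ for all $k>r$.

Suppose that (ii) fails, and let $t$ be the largest index with $d_t\ne0$. Since $d_t=d_{\bar t}$ and $N\ge4$, we have $t\ge3$. We can therefore choose $r<t$ that is not a partner of $t$. The recurrence for $\beta_s$ shows that $\beta_t\ne0$.

Let $\mathcal K_t$ be the span of the $|k,s\rangle$ with $k<s$ and $s\ge t$. These spaces are invariant under $\A$, and $L$ vanishes on $\mathcal K_{t+1}$ by~\eqref{L}. Modulo $\mathcal K_{t+1}$, the operator $\A$ multiplies by $z_t$ and moves the first path within the rows above $t$. So $y'=\sum_{k<t}y_k|k,t\rangle$ is an eigenvector in $\mathcal K_t/\mathcal K_{t+1}$, with eigenvalue $z_rz_t$. This eigenvalue is simple on $\HH_2$, so $y'$ is congruent to an eigenvector there. Step 2 now gives
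\[
 0=Ly'=\rho_t\,d_t\,\beta_t\,\sigma_t,
\]
which is a contradiction. This proves (ii).

The factor in~\eqref{sigma} now equals $(1+z_rz_{\bar k})/(z_r-z_k)$. It is non-zero for all $k>r$, which is (iii).
\end{proof}

\begin{Theorem}\label{converse}
Let $N\ge4$ and $p\ge2$, and let $w$ be regular. Weights~\eqref{norm} with boundary weights $\Omega$ satisfy
\[
 Z_\delta\ne0\qquad\text{and}\qquad Z_{\mu+\delta}=Z_\delta\,\Phi^\mu(w)\quad\text{whenever }\ell(\mu)\le p
\]
if and only if the following hold: $z$ is a rearrangement of $w$ with $\Delta\ne0$; $c_r=1+z_rz_{\bar r}$ for all $r$; and $\Omega$ is a non-zero multiple of the boundary weights of Section~\ref{s5} at $a_0=0$.
\end{Theorem}

\begin{proof}
Sufficiency is Corollary~\ref{cor-char}. For necessity, Lemma~\ref{rigid} gives all the assertions except the last. By (iii), $P_r(z_r)\ne0$ for all $r$, so the $P_r$ form a basis of $V_{N-1}$. The forms $P\mapsto\langle P,u^{j-1}\rangle$ are the Laurent coefficients of $P/G$ at infinity, so they separate the points of $V_{N-1}$. By Lemma~\ref{det} the numbers $Z_\lambda$ therefore determine $\omega$, and hence $\Omega$. Comparison with Corollary~\ref{cor-char} finishes the proof.
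\end{proof}

\begin{Corollary}\label{nogo}
Consider type $B$ with $n\ge2$ and weights~\eqref{norm}. Give a matrix the boundary weight $\prod_i\kappa_i^{\eps_i}$, with arbitrary $\kappa_i\ne0$. Let $t\neq0$, and let $x_1,\dots,x_n$ be algebraically independent over $\mathbb Q(t)$. Suppose that $Z_\delta\ne0$ and that, whenever $\ell(\mu)\le n$, the ratio $Z_{\mu+\delta}/Z_\delta$ is $t^{|\mu|}$ times the irreducible character of $SO(2n+1)$ with highest weight $\mu$, evaluated at $x$. Then $c_r=0$ for all $r$, so that every matrix containing an entry $-1$ has weight zero.
\end{Corollary}

\begin{proof}
Lemma~\ref{rigid} applies with $w=I(x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1})$ and $\tau=t/I$. Relabel so that $z=\tau w$. As in~\eqref{nest}, $\omega$ is the exterior product of the polynomials $U_i=\kappa_iP_i\pm P_{\bar\imath}$. As in the last proof, the $Z_\lambda$ determine $\omega$. It follows that the $U_i$ span $\{P(u/\tau):P\in(u+I)E_n\}$. Every polynomial in this space vanishes at $-I\tau$, and its non-zero roots are permuted by $u\mapsto-\tau^2/u$.

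We have $U_i(z_s)=0$ for $s<i$, while $U_i(z_i)\ne0$ by (iii). So no two of $1,\dots,n$ are partners. The $2n-1$ roots of $U_n$ are therefore $-I\tau$ together with $z_s$ and $-\tau^2/z_s$ for $s<n$. By~\eqref{P}, $-1/z_1$ is one of these roots. Algebraic independence leaves only the possibility $-1/z_1=-\tau^2/z_1$, so $\tau^2=1$.

Partners $r,s$ now satisfy $z_rz_s=-1$, and so $r+s>N$ by (iii). Taking $r=1,2,\dots$ in turn shows that the partner of $r$ is $\bar r$. Hence $c_r=1+z_rz_{\bar r}=0$.
\end{proof}

We have not classified the weights when $w$ is not regular or when half-turn symmetry is dropped.

\section{Addendum: arbitrary anisotropy}

Although the factorisation is confined to the free-fermion point, the sum for $\delta$ still determines the sum for every $\lambda$. Integral formulae of a similar kind are known for domain wall~\cite{CP} and half-space~\cite{GGMW} boundaries.

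Write $[s]=\sin s$, fix $\eta$ with $[2\eta]\ne0$, and let $\nu=\emptyset$. Give the cell $(r,j)$ of a full column the weights
\[
 \SE=\NW=[\eta+x_r-y_j],\qquad \SW=\NE=[\eta-x_r+y_j],\qquad \WE=\NS=[2\eta].
\]
Let the boundary weights $\Omega(S)$ be arbitrary but independent of $y$, so that all six types are included. Let $Z_\delta(u_1,\dots,u_p)$ be the sum for $m=p$ and $\lambda=\delta$, with $y_j=u_{p+1-j}$. Put
\[
 \alpha(u)=\prod_{r=1}^N[\eta+x_r-u],\qquad f(u,y)=\frac{[2\eta-u+y]}{[u-y]},\qquad
 \phi_j(u)=\frac1{[u-y_j]}\prod_{l<j}f(u,y_l).
\]

\begin{Theorem}\label{integral}
For $x_r$ and $y_j$ sufficiently close to $0$,
\[
 Z_\lambda=\prod_{j=1}^m\alpha(y_j)\ \oint\!\cdots\!\oint\frac{Z_\delta(u_1,\dots,u_p)}{\prod_{i<k}f(u_i,u_k)}\ \prod_{i=1}^p\frac{\phi_{\lambda_i}(u_i)}{\alpha(u_i)}\,\frac{du_i}{2\pi I},
\]
where each $u_i$ runs over a small circle about $0$ enclosing the $y_j$.
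\end{Theorem}

\begin{proof}
By continuity we may take the $y_j$ distinct. We use induction on $|\lambda|$.

For $\lambda=\delta$, the only pole in $u_p$ is at $y_1$. Taking its residue cancels the factor $f(u_i,y_1)$ in each remaining $\phi_{\lambda_i}$. The only pole in $u_{p-1}$ is then at $y_2$, and so on. The result is $Z_\delta(y_p,\dots,y_1)\prod_{j>p}\alpha(y_j)$. This is correct, because the last $m-p$ columns are empty.

If $\lambda\ne\delta$, choose $j\ge1$ with $j+1\in\lambda$ and $j\notin\lambda$. Let $\lambda^-$ be obtained by replacing $j+1$ by $j$. The column operators, defined as in Section~\ref{s9}, satisfy the standard consequence of the Yang--Baxter equation~\cite[Chapter VII]{KBI}
\[
 \B(y')\A(y)=f(y',y)\,\A(y)\B(y')+\frac{[2\eta]}{[y-y']}\,\A(y')\B(y).
\]
Let $\mathsf s_j$ interchange $y_j$ and $y_{j+1}$. Then
\[
 Z_\lambda=f(y_{j+1},y_j)\,\mathsf s_jZ_{\lambda^-}+\frac{[2\eta]}{[y_j-y_{j+1}]}\,Z_{\lambda^-}.
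\]
The integral satisfies the same recurrence. Indeed, $\phi_l$ is fixed by $\mathsf s_j$ for $l\ne j,j+1$, and
\[
 \phi_{j+1}=f(y_{j+1},y_j)\,\mathsf s_j\phi_j+\frac{[2\eta]}{[y_j-y_{j+1}]}\,\phi_j .
\]
To check this last identity, remove the common factor and clear denominators. Both sides become linear combinations of $\sin u$ and $\cos u$, and they agree at $u=y_j$ and $u=y_{j+1}$.
\end{proof}

Now take type $B$, with $x_{\bar\imath}=x_i$ and boundary weight $1$ for every matrix. Put $\mathsf a_{ik}=[\eta+x_i-u_k]$ and $\mathsf b_{ik}=[\eta-x_i+u_k]$ for $1\le i,k\le n$. Kuperberg's formula~\cite[Theorem~10]{Kup} states that
\[
 Z_\delta(u_1,\dots,u_n)=\frac{[2\eta]^n\prod_{i,k}\mathsf a_{ik}^2\mathsf b_{ik}^2}{\prod_{i<k}[x_i-x_k]^2[u_i-u_k]^2}\
 \det\Big(\frac1{\mathsf a_{ik}\mathsf b_{ik}}\Big)\det\Big(\frac1{\mathsf a_{ik}}+\frac1{\mathsf b_{ik}}\Big).
\]
With this substitution Theorem~\ref{integral} is explicit for every $\lambda$. Letting $x$ and $y$ tend to $0$ and dividing by $[\eta]^{2nm}(2\cos\eta)^n$ counts the $\lambda$-HTSASMs with weight $4\cos^2\eta$ for each entry $-1$. The value $\eta=\pi/3$ gives their number.

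\begin{thebibliography}{99}

\bibitem{ABPW} A. Aggarwal, A. Borodin, L. Petrov and M. Wheeler, Free fermion six vertex model: symmetric functions and random domino tilings, arXiv:2109.06718.

\bibitem{ACE} Y. Alexandr, P. Commins, A. Embry, S. Frank, Y. Li and A. Vetter, Deformations of the Weyl character formula for $SO(2n+1,\mathbb C)$ via ice models, arXiv:1811.11879.

\bibitem{BS} B. Brubaker and A. Schultz, The six-vertex model and deformations of the Weyl character formula, \emph{J. Algebraic Combin.} 42 (2015); arXiv:1402.2339.

\bibitem{BMN} D. Bump, P. J. McNamara and M. Nakasuji, Factorial Schur functions and the Yang--Baxter equation, arXiv:1108.3087.

\bibitem{CP} F. Colomo and A. G. Pronko, An approach for calculating correlation functions in the six-vertex model with domain wall boundary conditions, \emph{Theoret. Math. Phys.} 171 (2012).

\bibitem{FK} A. M. Foley and R. C. King, Factorial $Q$-functions and Tokuyama identities for classical Lie groups, \emph{European J. Combin.} 73 (2018).

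\bibitem{GGMW} A. Garbali, J. de Gier, W. Mead and M. Wheeler, Symmetric functions from the six-vertex model in half-space, arXiv:2312.14348.

\bibitem{HK} A. M. Hamel and R. C. King, Half-turn symmetric alternating sign matrices and Tokuyama type factorisation for orthogonal group characters, arXiv:1402.6733.

\bibitem{HKF} A. M. Hamel and R. C. King, Deformations of Weyl's denominator formula: six conjectures and one result, \emph{DMTCS Proceedings} AT (FPSAC 2014).

\bibitem{Har} A. Hardt, Lattice models, Hamiltonian operators, and symmetric functions, arXiv:2109.14597.

\bibitem{KT} K. Koike and I. Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, \emph{J. Algebra} 107 (1987), 466--511.

\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press, 1993.

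\bibitem{Kup} G. Kuperberg, Symmetry classes of alternating-sign matrices under one roof, \emph{Ann. of Math.} 156 (2002), 835--866.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd edition, Oxford University Press, 1995.

\bibitem{Mot} K. Motegi, Izergin--Korepin analysis on the wavefunctions of the $U_q(sl_2)$ six-vertex model with reflecting end, arXiv:1711.01064.

\bibitem{Nap} S. Naprienko, Free fermionic Schur functions, arXiv:2301.12110.

\bibitem{Oka} S. Okada, Alternating sign matrices and some deformations of Weyl's denominator formulas, \emph{J. Algebraic Combin.} 2 (1993), 155--176.

\bibitem{RS} A. V. Razumov and Yu. G. Stroganov, Enumerations of half-turn symmetric alternating-sign matrices of odd order, arXiv:math-ph/0504022.

\bibitem{RoS} H. Rosengren and M. Schlosser, Elliptic determinant evaluations and the Macdonald identities for affine root systems, \emph{Compos. Math.} 142 (2006), 937--961.

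\bibitem{Sim} T. Simpson, Another deformation of Weyl's denominator formula, \emph{J. Combin. Theory Ser. A} 77 (1997), 349--356.

\bibitem{Tab} S. J. Tabony, \emph{Deformations of characters, metaplectic Whittaker functions and the Yang--Baxter equation}, PhD thesis, MIT, 2011.

\bibitem{Tok} T. Tokuyama, A generating function of strict Gelfand patterns and some formulas on characters of general linear groups, \emph{J. Math. Soc. Japan} 40 (1988), 671--685.

\end{thebibliography}

\end{document}
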